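# A short proof of the regularity of optimal torsional partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravanti, Soave and Tortone proved that the free boundary of an optimal torsional partition is a $C^{1,\alpha}$ hypersurface outside a closed set of codimension at least two, on which the vanishing order lies in $[3/2,2]$. We give a short, self-contained proof of this theorem and of the accompanying existence, Lipschitz and non-degeneracy results. The main new tool is a corrected frequency which, truncated at $2$, is exactly monotone at every centre and every radius. No regularity theorem for segregated systems is quoted.

## 1. Introduction

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be a bounded smooth domain. Let $k\ge2$; for $k=1$ the minimizer below is a multiple of the torsion function and there is no free boundary. A map $u=(u_1,\dots,u_k)$ is *segregated* if, almost everywhere, $u_i\ge0$ and $u_iu_j=0$ for $i\neq j$. Put
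$$\lambda_{2,1}(\omega)=\inf\Big\{\int_\omega|\nabla f|^2:\ f\in H^1_0(\omega),\ \|f\|_{L^1}=1\Big\}.$$
We consider two problems.

- **(P)** Minimize $\sum_i\lambda_{2,1}(\omega_i)$ over disjoint non-empty open sets $\omega_1,\dots,\omega_k\subset\Omega$.
- **(Q)** Minimize $\int_\Omega|\nabla u|^2$ over segregated $u\in H^1_0(\Omega;\mathbb R^k)$ with $\int_\Omega u_i=1$ for all $i$.

Write $Z(u)$ for the set of interior zeros of $u$. The vanishing order is defined by
$$\|u\|_{x,r}^2=r^{2-N}\!\int_{B_r(x)}\!|\nabla u|^2+r^{1-N}\!\int_{\partial B_r(x)}\!|u|^2,\qquad \mathcal O(u,x)=\sup\{\beta\ge0:\ \|u\|_{x,r}=O(r^\beta)\text{ as }r\to0\}.$$

**Theorem** ([FST, Theorems 1.1, 1.5 and 1.7]). *Problem (Q) has a minimizer. Let $u$ be any minimizer, and put $\omega_i=\{u_i>0\}$ and $\lambda_i=\int_\Omega|\nabla u_i|^2$.*

1. *The map $u$ is Lipschitz on $\overline\Omega$. Problems (P) and (Q) have the same infimum, $(\omega_i)$ solves (P), and $\lambda_i=\lambda_{2,1}(\omega_i)$. Conversely, for any solution of (P), the non-negative functions realizing $\lambda_{2,1}$ on its cells solve (Q).*
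2. *At every $x\in Z(u)$ we have $\liminf_{r\to0}r^{-2}\|u\|_{x,r}>0$ and $\mathcal O(u,x)\in[1,2]$. The set $Z(u)$ has empty interior and equals $\Omega\cap\bigcup_i\partial\omega_i$.*
3. *At every $x\in Z(u)$, either $\mathcal O(u,x)=1$ or $\mathcal O(u,x)\ge3/2$. The set $\Sigma(u)=\{x\in Z(u):\mathcal O(u,x)>1\}$ is relatively closed. Moreover $\dim_{\mathcal H}Z(u)\le N-1$, $\dim_{\mathcal H}\Sigma(u)\le N-2$, and $\Sigma(u)$ is discrete if $N=2$.*
4. *Near each $x\in Z(u)\setminus\Sigma(u)$ exactly two components $u_i,u_j$ are not identically zero. There $w=u_i-u_j$ solves*
$$-\Delta w=\lambda_i\mathbf 1_{\{w>0\}}-\lambda_j\mathbf 1_{\{w<0\}},\tag{1}$$
*$\nabla w(x)\ne0$, and $Z(u)$ is a $C^{1,\alpha}$ hypersurface for every $\alpha\in(0,1)$.*

### Previous work

The theory for the Dirichlet energy and for spectral partitions was developed by Gromov–Schoen [GS], Conti–Terracini–Verzini [CTV], Caffarelli–Lin [CL] and Tavares–Terracini [TT]; see the survey [OV2]. The gap between the orders $1$ and $3/2$ in all dimensions is due to Soave–Terracini [ST1]; see also [OV1]. The scalar equation (1) was studied in [ST2].

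To my knowledge, the only previous proof of the Theorem is that of [FST]. It uses:

- a two-parameter family of Weiss functionals;
- an almost monotone frequency at points of order less than $2$, on a range of radii depending on the point, and a separate uniform version at points of order $1$;
- an iteration on exponents, to prove upper semicontinuity of the order;
- an almost-minimality property and an interpolation lemma, to show that blow-ups are minimizers;
- three blow-up theorems.

It also imports the Lipschitz theorem of [CTV], which rests on the Caffarelli–Jerison–Kenig monotonicity formula, the gap theorem of [ST1], and the Reifenberg-flatness and separation arguments of [TT].

### What is new

The statement is that of [FST]. The proof is new in three respects.

1. **One exactly monotone frequency** (Proposition 3). Its limit is the vanishing order of the minimizer, so upper semicontinuity is immediate. Together with the Weiss identity from which it is derived, it gives a single blow-up lemma for all points and all sequences of radii. This replaces Sections 5–7 of [FST].
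2. **Blow-ups need not be minimizers.** The regularity proof uses minimality only in Lemma 2. Almost-minimality and interpolation disappear.
3. **None of the imported theorems is needed.** Continuity and compactness follow from the mean value inequality. A maximum principle argument replaces Reifenberg flatness. The gap is proved directly, and Lipschitz continuity follows at the end.

Several ingredients adapt known ideas, and all are proved here. The inequalities (S1) and their competitors come from [CTV], and the non-degeneracy competitor is essentially that of [FST]. The functional $W$ is of Weiss type [W, ST2]. Weighted solid versions of Almgren's frequency appear in [K, Z], and a different truncated frequency appears in [CSS]. Lemma 6 is a version of the clean-up lemmas of [GS, CKL]. Section 7 uses Federer's dimension reduction and a sign-choosing argument in the spirit of [HHT, ST1, OV1].

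### Facts used without proof

We use textbook Sobolev theory and textbook theory of the Laplacian, together with the following two classical facts. Let $A_rf(x)$ denote the mean of $f$ over $B_r(x)$.

**(F1)** Let $f\in L^1_{\rm loc}$ satisfy $\Delta f\ge-M$, with $M\ge0$. Then $f(x):=\lim_{r\to0}A_rf(x)\in[-\infty,\infty)$ exists everywhere, is upper semicontinuous, and satisfies $f(x)\le A_rf(x)+Mr^2$.

**(F2)** [F, 2.10.19] Let $X\subset\mathbb R^N$ and $s>0$, and let $\mathcal H^s_\infty$ denote Hausdorff content. Then $\limsup_{r\to0}r^{-s}\mathcal H^s_\infty(X\cap \overline{B_r(x)})>0$ for $\mathcal H^s$-almost every $x\in X$.

## 2. Solutions and compactness

For segregated $u\in H^1_{\rm loc}$ put $\hat u_i=u_i-\sum_{j\ne i}u_j$. Then $u_i=\hat u_i^+$ and $|\nabla\hat u_i|=|\nabla u|$ almost everywhere. For $\lambda\in[0,\infty)^k$ put
$$M=\sum_i\lambda_i,\qquad e(u)=|\nabla u|^2-2\lambda\cdot u .$$
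A segregated $u\in H^1_{\rm loc}(G;\mathbb R^k)$, with $G\subset\mathbb R^N$ open, is a *solution with parameter $\lambda$* if the following hold.

- **(S1)** $\Delta u_i\ge-\lambda_i$ and $\Delta\hat u_i\le M$ in $G$, for all $i$.
- **(S2)** $-\Delta u_i=\lambda_i$ in $\{u_i>0\}$, for all $i$.
- **(S3)** $\int\big(e(u)\operatorname{div}\xi-2\sum_iD\xi\,\nabla u_i\cdot\nabla u_i\big)=0$ for all $\xi\in C_c^\infty(G;\mathbb R^N)$.

The set in (S2) is open by Lemma 1(a) below. By mollification, (S3) extends to compactly supported Lipschitz fields. For $c>0$, the map $cu$ is a solution with parameter $c\lambda$. The rescaling
$$u_{x,r}(y)=r^{-2}u(x+ry)$$
is a solution with parameter $\lambda$. When $\overline{B_r(x)}\subset G$ we write
$$h(x,r)=\|u_{x,r}\|_{L^2(B_1)}.$$

**Lemma 1.**

(a) *A segregated $u\in H^1_{\rm loc}$ satisfying (S1) is continuous.*

(b) *If $u$ also satisfies (S2), then for every compactly supported Lipschitz $\varphi$,*
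$$\int\varphi\,\big(|\nabla u|^2-\lambda\cdot u\big)=-\frac12\int\nabla|u|^2\cdot\nabla\varphi.\tag{2}$$

(c) *Let $u^n$ be solutions, bounded in $L^2_{\rm loc}$, with parameters $\lambda^n\to\lambda$. Then a subsequence converges locally uniformly and in $H^1_{\rm loc}$ to a solution with parameter $\lambda$.*

*Proof.* (a) Take the representatives of the $u_i$ given by (F1). They are finite because $u_i\ge0$. Since $|t|=2t^+-t$, upper semicontinuity and convergence of the means show that every point is a Lebesgue point of $u_i$. Hence $u(x)$ belongs to the closed set of segregated vectors for every $x$, and $u_i=\hat u_i^+$ everywhere. By (F1) applied to $-\hat u_i$, the function $\hat u_i$ is lower semicontinuous. So $u_i$ is both upper and lower semicontinuous.

(b) Test (S2) with $\varphi(u_i-\varepsilon)^+$, let $\varepsilon\to0$, and sum over $i$.

(c) For smooth $\varphi$ the right side of (2) equals $\frac12\int|u|^2\Delta\varphi$, so $u^n$ is bounded in $H^1_{\rm loc}$. A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a segregated $u$. This limit satisfies (S1) and is therefore continuous.

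Let $x_n\to x\in G$. Apply (F1) on $B_r(x_n)$, let $n\to\infty$, and then let $r\to0$. This gives
$$\limsup_n u_i^n(x_n)\le u_i(x),\qquad\liminf_n\hat u_i^n(x_n)\ge\hat u_i(x).$$
Taking positive parts in the second inequality, we get $u_i^n(x_n)\to u_i(x)$. So the convergence is locally uniform, and $u$ satisfies (S2).

Now (2), applied to $u^n$ and to $u$, gives $\int\varphi|\nabla u^n|^2\to\int\varphi|\nabla u|^2$ for $\varphi\in C_c^\infty$. Thus the convergence is strong in $H^1_{\rm loc}$, and (S3) passes to the limit. ∎

## 3. Minimizers

**Lemma 2.** *A minimizer $u$ of (Q) is a solution in $\Omega$ with parameter $\lambda_i=\int|\nabla u_i|^2>0$. There are $c,r_0>0$ such that $h(x,r)\ge c$ whenever $\overline{B_r(x)}\subset\Omega$ and $r\le r_0$.*

*Proof.* Let $J(v)=\int_\Omega e(v)$. For segregated $v\in H^1_0$ put
$$a_i=\int\big(|\nabla v_i|^2-|\nabla u_i|^2\big),\qquad b_i=\int(v_i-u_i).$$
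If $|b|\le\frac12$, comparison with $(v_i/(1+b_i))_i$ and Taylor's formula give
$$0\le\sum_i\Big(\frac{\lambda_i+a_i}{(1+b_i)^2}-\lambda_i\Big)\le J(v)-J(u)+C|b|\,(|a|+|b|).\tag{3}$$
In each of the following four variations $a=o(1)$ and $b=O(t)$ as $t\to0$. Hence $J(v)-J(u)\ge-o(|t|)$.

Let $0\le\varphi\in C_c^\infty(\Omega)$ and $t>0$. First replace $u_i$ by $(u_i-t\varphi)^+$. Then $a_i\le-2t\int\nabla u_i\cdot\nabla\varphi+O(t^2)$, and $b_i=-t\int_{\{u_i>0\}}\varphi+o(t)$ by dominated convergence. Therefore
$$-\Delta u_i\le\lambda_i\mathbf 1_{\{u_i>0\}}.$$

Next take $v_i=(\hat u_i+t\varphi)^+$ and $v_j=(u_j-t\varphi)^+$ for $j\ne i$. This map is segregated and $\hat v_i=\hat u_i+t\varphi$. So $\sum_ja_j=2t\int\nabla\hat u_i\cdot\nabla\varphi+O(t^2)$. Expanding $b$ as before gives
$$-\Delta\hat u_i\ge\lambda_i\mathbf 1_{\{\hat u_i\ge0\}}-\sum_{j\ne i}\lambda_j\mathbf 1_{\{u_j>0\}}.$$
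Thus (S1) holds and $u$ is continuous.

The variations $u_i+t\varphi$, with $\varphi\in C_c^\infty(\{u_i>0\})$, and $u\circ(\mathrm{id}+t\xi)^{-1}$ are allowed for small $t$ of either sign. The vanishing of the first variation of $J$ along them is (S2) and (S3), respectively.

Finally, suppose that $r_n\to0$ and $U^n=u_{x_n,r_n}\to0$ in $L^2(B_1)$. By (2), $U^n\to0$ in $H^1_{\rm loc}(B_1)$. Choose $0\le\psi\in C_c^\infty(B_{1/2})$ with
$$\kappa:=\int\big(|\nabla\psi|^2-2\lambda_1\psi\big)<0;$$
a small multiple of any non-negative bump will do. Choose $\eta\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Modify $u$ in $B_{r_n}(x_n)$ by replacing $U^n$ with the segregated map $(1-\eta)U^n+(\psi,0,\dots,0)$. Then
$$J(v)-J(u)=(\kappa+o(1))\,r_n^{N+2},\qquad|a|+|b|=O(r_n^{N+2}).$$
This contradicts (3). ∎

## 4. The monotone frequency

Let $u$ be a solution and fix a centre $x$. Write $U=u_{x,r}$, and let a dot denote $r\,\partial_r$. Norms and scalar products without subscripts are those of $L^2(B_1)$, so $h=\|U\|$. Put
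$$\phi(y)=\tfrac12(1-|y|^2)^+,\qquad K=M\|\phi\|,$$
$$E=\int\phi\,e(U),\qquad P=\int\phi\,\lambda\cdot U,\qquad W=E-2h^2 .$$
By Cauchy–Schwarz, $0\le P\le Kh$. Our frequency is
$$\boxed{\ \Phi=\frac{E+2Kh}{h^2}=2+\frac W{h^2}+\frac{2K}h.\ }$$
It is unchanged when $(u,\lambda)$ is multiplied by a positive constant.

**Proposition 3.** *Suppose that $h(x,r)>0$ for $0<r<\operatorname{dist}(x,\partial G)$. On this interval,*
$$h\dot h=W+P,\qquad\dot W=2\|\dot U\|^2,\tag{4}$$
$$(\Phi-2)h-2K\le\dot h\le(\Phi-2)h.\tag{5}$$
*At every radius where $\Phi<2$, and at all radii if $\lambda=0$,*
$$\dot\Phi\ge\frac2{h^2}\big(\|\dot U\|^2-\dot h^2\big)\ge0.\tag{6}$$
*In particular, $W$ and $\min\{\Phi,2\}$ are nondecreasing in $r$.*

*Proof.* Let $V=y\cdot\nabla U$. Since $u\in H^1_{\rm loc}$, the curve $r\mapsto U$ is $C^1$ in $L^2(B_1)$, with $\dot U=V-2U$. Identity (2) for $U$, with $\varphi=\phi$, reads
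$$E+P=\langle U,V\rangle .$$
Hence $h\dot h=\langle U,\dot U\rangle=W+P$.

The function $E=r^{-N-2}\int\phi(z/r)\,e(u)(x+z)\,dz$ is $C^1$ in $r$, with
$$\dot E=-(N+2)E+\int_{B_1}|y|^2e(U).$$
Condition (S3) for $U$, with $\xi=\phi(y)y$, gives
$$\int_{B_1}|y|^2e(U)=NE-2(E+2P)+2\|V\|^2 .$$
Therefore $\dot E=2\|V\|^2-4(E+P)=2\langle V,\dot U\rangle$, and
$$\dot W=2\langle V,\dot U\rangle-4\langle U,\dot U\rangle=2\|\dot U\|^2 .$$
This proves (4). The first identity in (4) can be written $\dot h=(\Phi-2)h-2K+P/h$, which gives (5).

Finally, differentiate $\Phi$ and substitute $W=h\dot h-P$:
$$\dot\Phi=\frac2{h^2}\big(\|\dot U\|^2-\dot h^2\big)+\frac{2\dot h}{h^3}\,(P-Kh).$$
The first term is non-negative by Cauchy–Schwarz, since $\dot h=\langle U/h,\dot U\rangle$. The second term vanishes if $\lambda=0$. If $\Phi<2$, then $\dot h<0$ by (5), and $P\le Kh$, so the second term is non-negative. ∎

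Call a solution *admissible* if every point of $G$ has a neighbourhood in which, for some constant $C$,
$$0<M+h(x,2r)\le C\,h(x,r)\tag{7}$$
holds for all closed balls $\overline{B_{2r}(x)}$ contained in that neighbourhood. For such a solution $h$ is always positive.

*Minimizers are admissible.* Indeed, fix $R\le r_0$ with $\overline{B_{2R}(x_0)}\subset\Omega$. For $x\in B_R(x_0)$ and $r\le R$, Lemma 2 and (4) give
$$h\ge c,\qquad \frac{\dot h}h=\frac{W+P}{h^2}\le\frac{W(x,R)^+}{c^2}+\frac Kc\le C .$$
Integrating from $r$ to $2r$ and using $M\le(M/c)h$ proves (7).

For an admissible solution and fixed $x$,
$$C^{-1}r^2h(x,r)\le\|u\|_{x,r}\le Cr^2h(x,r)\qquad\text{for small }r.\tag{8}$$
The lower bound is Poincaré's inequality with a boundary term. For the upper bound, (F1) and (2) give $\|u\|_{x,r}\le Cr^2(M+h(x,2r))$, and (7) applies.

**Corollary 4.** *For an admissible solution,*
$$\gamma(x):=\lim_{r\to0}\min\{\Phi(x,r),2\}=\min\{\mathcal O(u,x),2\},$$
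*and $\gamma$ is upper semicontinuous. If $\beta\le\gamma(x)$ and $\beta<2$, then*
$$r^{2-\beta}h(x,r)\le R^{2-\beta}\Big(h(x,R)+\frac{2K}{2-\beta}\Big)\qquad\text{for }r\le R<\operatorname{dist}(x,\partial G).\tag{9}$$

*Proof.* By monotonicity, $\gamma$ is locally an infimum of continuous functions, so it is upper semicontinuous.

If $\beta\le\gamma(x)$ and $\beta<2$, then $\Phi\ge\beta$ at all radii. By the left inequality in (5), $r^{2-\beta}\big(h+2K/(2-\beta)\big)$ is nondecreasing. This gives (9), so $r^2h=O(r^\beta)$.

If $\gamma(x)<\beta<2$, then $\Phi<\beta$ for small $r$. By the right inequality in (5), $r^{2-\beta}h$ is nonincreasing there, so $r^2h\ge c\,r^\beta$.

By (8), these two bounds identify $\gamma(x)$. ∎

## 5. Blow-ups

**Lemma 5.** *Let $u$ be admissible, $x\in Z(u)$, $r_n\to0$ and $h_n=h(x,r_n)$. A subsequence of $v^n=u_{x,r_n}/h_n$ converges locally uniformly and in $H^1_{\rm loc}(\mathbb R^N)$ to an admissible solution $v$, homogeneous of some degree $d>0$. If $\mathcal O(u,x)<2$, then $d=\mathcal O(u,x)$.*

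We call $v$ a *blow-up* of $u$ at $x$.

*Proof.* The map $v^n$ has parameter $\lambda/h_n$ and $\|v^n\|=1$. It satisfies (7), with a fixed constant, on balls exhausting $\mathbb R^N$. Hence the parameters are bounded, and by iteration $v^n$ is bounded in $L^2_{\rm loc}$.

Lemma 1 gives a limit $v$, with parameter $\mu=\lim\lambda/h_n$ and $\|v\|=1$. The second inequality in (7) holds for $v$ on all balls. If $v$ vanished on a ball, iterating this inequality would give $v\equiv0$. So $v$ is admissible. For every $t>0$, strong convergence gives
$$W_v(0,t)=\lim_n h_n^{-2}\,W_u(x,r_nt),\qquad\Phi_v(0,t)=\lim_n\Phi_u(x,r_nt).\tag{10}$$

Suppose $\mu\ne0$. Then $h_n$ has a finite positive limit. Since $W_u$ is monotone, $W_v(0,\cdot)$ is constant. By (4), $v$ is homogeneous of degree $2$.

Suppose $\mu=0$. We claim that $\Phi_v(0,\cdot)$ is a constant $d$. If $\lambda=0$, this holds because $\Phi_u$ is monotone. If $\lambda\ne0$, then $h_n\to\infty$, while $W_u(x,r)$ is bounded above for small $r$. So $W_v\le0$, that is, $\Phi_v\le2$, and (10) gives $\Phi_v=\min\{\Phi_v,2\}=\gamma(x)$. This proves the claim.

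By (6), equality then holds in Cauchy–Schwarz for $U=v_{0,t}$. Using (5) with $K=0$, we get $\dot U=(\dot h/h)U=(d-2)U$ for every $t$. So $v$ is homogeneous of degree $d$. We have $d>0$ because $v$ is continuous, $v(0)=0$ and $v\not\equiv0$.

Finally, if $\mathcal O(u,x)<2$, the proof of Corollary 4 shows that $h_n\to\infty$. Then $\mu=0$ and $d=\gamma(x)=\mathcal O(u,x)$. ∎

## 6. Regular points are stable

Suppose that all components of a solution other than $u_i,u_j$ vanish in some open set. There $w=u_i-u_j=\hat u_i=-\hat u_j$, so $|\Delta w|\le M$ by (S1). Thus $w\in W^{2,p}_{\rm loc}\cap C^{1,\alpha}_{\rm loc}$ for all $p<\infty$ and $\alpha<1$. Since $\Delta w=0$ almost everywhere on $\{w=0\}$, (S2) shows that $w$ solves (1).

Call $x\in Z(u)$ *regular* if this situation occurs near $x$ and $\nabla w(x)\ne0$. Let $\operatorname{Sing}(u)$ be the set of the remaining zeros. It is closed in $G$.

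**Lemma 6.** *There is $\varepsilon=\varepsilon(N)\in(0,1)$ with the following property. Let $u$ be a solution near $\overline{B_1}$ with $M\le\varepsilon^2$. Put $w=u_1-u_2$ and $z=\sum_{j\ge3}u_j$. Suppose that $z\le\varepsilon$ and $|w-\ell|\le\varepsilon$ in $B_1$, where $\ell$ is affine and $|\nabla\ell|=1$. Then $z(0)=0$.*

*Proof.* Constants $C$ depend only on $N$. Let $r_m=2^{-m}$. We prove by induction that
$$z\le\varepsilon r_m^2\quad\text{in }B_{r_m}.$$
This holds for $m=0$. Assume it for the indices $0,\dots,m$.

For $0\le j\le m$, let $g_j$ be harmonic in $B_{r_j}$ with boundary values $w$. Put $g_{-1}=\ell$. By (S1), the functions $z+w=-\hat u_2$ and $z-w=-\hat u_1$ have Laplacian at least $-M$. The maximum principle for $z\pm(w-g_j)$ gives
$$|w-g_j|\le\varepsilon r_j^2+Mr_j^2\le2\varepsilon r_j^2\quad\text{in }B_{r_j}.$$
Hence $|g_j-g_{j-1}|\le8\varepsilon r_j^2$ on $\partial B_{r_j}$, and therefore in $B_{r_j}$. The interior gradient estimate gives $|\nabla g_j-\nabla g_{j-1}|\le C\varepsilon r_j$ in $B_{3r_j/4}$. Summing over $j$, for small $\varepsilon$,
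$$|\nabla g_m-\nabla\ell|\le C\varepsilon\le\tfrac12\quad\text{in }B_{3r_m/4}.$$

Where $z>0$ we have $w=0$, and so $|g_m|\le2\varepsilon r_m^2$. Thus $\{z>0\}\cap B_{3r_m/4}$ meets each line parallel to $\nabla\ell$ in a set of length at most $8\varepsilon r_m^2$. Its volume is therefore at most $C\varepsilon r_m^N$.

Since $\Delta z\ge-M$, (F1) gives, for $x\in B_{r_{m+1}}$ and small $\varepsilon$,
$$z(x)\le A_{r_m/4}\,z(x)+Mr_m^2\le C\varepsilon\cdot\varepsilon r_m^2+\varepsilon^2r_m^2\le\varepsilon r_{m+1}^2 .$$
This completes the induction. ∎

**Lemma 7.** *Let $u^n\to u$ as in Lemma 1(c). If $x_n\in\operatorname{Sing}(u^n)$ and $x_n\to x\in G$, then $x\in\operatorname{Sing}(u)$.*

*Proof.* Clearly $u(x)=0$. Suppose that $x=0$ is regular, with indices $1,2$. Put $b=|\nabla w(0)|$ and $\ell(y)=\nabla w(0)\cdot y/b$.

As $\rho\to0$, the map $u(\rho\,\cdot)/(b\rho)$ tends to $(\ell^+,\ell^-,0,\dots,0)$ uniformly on $B_3$. The solution $u^n(\rho\,\cdot)/(b\rho)$ has parameter $\rho\lambda^n/b$. So, for a small fixed $\rho$ and all large $n$, Lemma 6 applies to it on every ball $B_1(y)$ with $y\in B_1$.

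Hence $u^n_j=0$ in $B_\rho$ for $j\ge3$. The functions $w^n=u^n_1-u^n_2$ then have uniformly bounded Laplacians in $B_\rho$, so they converge to $w$ in $C^1_{\rm loc}(B_\rho)$. Thus $\nabla w^n(x_n)\ne0$, and $x_n$ is regular for large $n$. This is a contradiction. ∎

## 7. The singular set

A *singular cone* is an admissible solution $v$ on $\mathbb R^N$, homogeneous of degree $d>0$, with $0\in\operatorname{Sing}(v)$. Its *spine* $L(v)$ is the linear space of directions along which $v$ is constant. By Lemmas 5 and 7, every blow-up at a singular point is a singular cone. We need two further observations.

**(A)** *If $v$ is a singular cone and $x\in\operatorname{Sing}(v)\setminus L(v)$, every blow-up of $v$ at $x$ has a strictly larger spine.*

Indeed, the rescalings $v^n$ are invariant along $L(v)$. By homogeneity they satisfy
$$v^n(y+tx)=(1+r_nt)^d\,v^n\big(y/(1+r_nt)\big).$$
So the limit is also invariant along $x$.

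**(B)** *If $v$ is a singular cone of degree $d<2$, then $\{v\ne0\}$ has at least three connected components.*

Otherwise at most two components $v_i,v_j$ are non-zero. Then $w=v_i-v_j$ is $C^{1,\alpha}$ with $1+\alpha>d$, and $\nabla w(0)=0$ because $0$ is singular. So $|v|=O(|y|^{1+\alpha})$ near $0$, and homogeneity forces $v\equiv0$.

**Lemma 8.** *Every singular cone satisfies $\dim L(v)\le N-2$ and $d\ge3/2$.*

*Proof.* Suppose that $v$ depends on only one variable $s$. Then $\{v\neq0\}$ has at most two connected components. Some $v_i$ equals $c|s|^d$ on a half-line, with $c>0$. This function is concave by (S2), so $d\le1$. This contradicts (B) and proves the first claim.

Now suppose that singular cones of degree less than $3/2$ exist. Choose one, $v$, whose spine has maximal dimension. On $\{v_i>0\}$ the function $\Delta v_i$ is constant and homogeneous of degree $d-2\ne0$. So $\lambda_i=0$ whenever $v_i\not\equiv0$.

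By homogeneity, $\mathcal O(v,tx)=\mathcal O(v,x)$ for $t>0$. Letting $t\to0$ and using Corollary 4, we get $\mathcal O(v,x)\le\mathcal O(v,0)=d$. A blow-up at a singular point outside $L(v)$ would therefore have degree less than $3/2$ and, by (A), a larger spine. Hence $\operatorname{Sing}(v)\subset L(v)$.

Regard $v$ as a function on $L(v)^\perp=\mathbb R^m$, where $m\ge2$.

*Case $m=2$.* Each connected component of $\{v\ne0\}$ is a sector. On it $|v|=\rho^dg(\theta)$, where $g>0$, $g''+d^2g=0$, and $g$ vanishes at the endpoints. Its opening is therefore $\pi/d>2\pi/3$. There is no room for the three components required by (B).

*Case $m\ge3$.* All zeros in $\mathbb R^m\setminus\{0\}$ are regular. By (S2) and (1), near each point of this set we can write $|v|=|f|$ with $f$ harmonic and not identically zero. By analyticity, the germ of $f$ is unique up to sign. These germs form a double cover of $\mathbb R^m\setminus\{0\}$, which is trivial because the base is simply connected.

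So $|v|=|f|$ for a single harmonic function $f$ on $\mathbb R^m\setminus\{0\}$. Since $|f|\le C|y|^d$ with $0<d<2$, the singularity at $0$ is removable and $f$ is linear by Liouville's theorem. Then $\{v\ne0\}$ has two connected components, contradicting (B). ∎

**Proposition 9.** *Let $u$ be admissible. Then $\mathcal O(u,x)=1$ at regular points and $\mathcal O(u,x)\ge3/2$ on $\operatorname{Sing}(u)$. Moreover $\dim_{\mathcal H}\operatorname{Sing}(u)\le N-2$, and $\operatorname{Sing}(u)$ is discrete if $N=2$.*

*Proof.* At a regular point $\|u\|_{x,r}$ is comparable to $r$, so the order is $1$. At a singular point, Lemmas 5 and 8 give order at least $3/2$.

Suppose that $\mathcal H^s(\operatorname{Sing}(u))>0$ for some $s>N-2$. By (F2), at $\mathcal H^s$-almost every singular point there is a blow-up sequence $v^n\to v$ with
$$\mathcal H^s_\infty\big(\operatorname{Sing}(v^n)\cap\overline{B_1}\big)\ge c>0 .$$
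By Lemma 7, every open cover of $\operatorname{Sing}(v)\cap\overline{B_1}$ also covers $\operatorname{Sing}(v^n)\cap\overline{B_1}$ for large $n$. Hence $\mathcal H^s(\operatorname{Sing}(v))>0$.

Among singular cones with this property, choose $v$ with spine of maximal dimension. By Lemma 8, $\mathcal H^s(L(v))=0$. So the preceding argument applies to $v$ at some singular point outside $L(v)$. By (A), this contradicts maximality. The dimension bound follows.

Finally, let $N=2$ and suppose that singular points $x_n\ne x$ converge to $x\in G$. Blow up at $x$ with $r_n=|x_n-x|$. By Lemma 7, the blow-up $v$ has a singular point on the unit circle. By homogeneity, $\operatorname{Sing}(v)$ contains a ray. This contradicts the dimension bound for $v$. ∎

## 8. Proof of the Theorem

A minimizer of (Q) exists by the direct method, since the constraints are preserved under strong $L^2$ convergence. Any minimizer $u$ is an admissible solution, by Lemma 2 and Section 4.

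**Parts 3 and 4.** Proposition 9 shows that $\Sigma(u)=\operatorname{Sing}(u)$, which is closed in $\Omega$. It also gives the gap, the dimension bound for $\Sigma(u)$, and discreteness when $N=2$. Part 4 follows from the beginning of Section 6 and the implicit function theorem. Together these give $\dim_{\mathcal H}Z(u)\le N-1$.

**Part 2.** Lemma 2 and (8) give non-degeneracy. Hence $\mathcal O(u,x)\le2$ and $Z(u)$ has empty interior. Proposition 9 gives $\mathcal O(u,x)\ge1$. Since $Z(u)$ has empty interior, each zero lies on some $\partial\omega_i$. Conversely, a point of $\Omega\cap\partial\omega_i$ lies in none of the disjoint open sets $\omega_j$, so it is a zero.

**Part 1.** Let $\tau\in H^1_0(\Omega)$ solve $-\Delta\tau=1$. By (S1), the maximum principle and the smoothness of $\Omega$,
$$|u|\le M\tau\le C\operatorname{dist}(\cdot,\partial\Omega).\tag{11}$$
Let $x\in\omega_i$, and put
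$$\delta=\operatorname{dist}(x,\partial\Omega),\qquad \rho=\min\{\operatorname{dist}(x,Z(u)),\,\delta/4\}.$$
Then $B_\rho(x)\subset\omega_i$. By (S2) and the interior gradient estimate,
$$|\nabla u_i(x)|\le C\rho\,\big(h(x,\rho)+M\big).$$
If $\rho=\delta/4$, then $\rho\,h(x,\rho)\le C$ by (11). Otherwise choose $x'\in Z(u)$ with $|x-x'|=\rho$. Since $\gamma(x')\ge1$, we may apply (9) at $x'$ with $\beta=1$ and $R=\delta/2$. Using (11) again,
$$\rho\,h(x,\rho)\le C\rho\,h(x',2\rho)\le C\delta\,\big(h(x',\delta/2)+2K\big)\le C .$$
Also $\nabla u_i=0$ almost everywhere outside $\omega_i$. So the extension of $u$ by zero has bounded gradient, and $u$ is Lipschitz on $\overline\Omega$.

For any partition, the non-negative functions realizing $\lambda_{2,1}$ on its cells form a competitor for (Q) with the same energy. Thus $\inf(\mathrm Q)\le\inf(\mathrm P)$. On the other hand, $(u_i-\varepsilon)^+$ has compact support in the open set $\omega_i$. So $u_i\in H^1_0(\omega_i)$ and $\lambda_{2,1}(\omega_i)\le\lambda_i$. Therefore
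$$\inf(\mathrm Q)\le\inf(\mathrm P)\le\sum_i\lambda_{2,1}(\omega_i)\le\sum_i\lambda_i=\inf(\mathrm Q).$$
Equality holds throughout, which proves the remaining assertions. ∎

**Remark (prescribed boundary values).** Problem B of [FST] minimizes $J$, for given $\lambda_i>0$, with prescribed segregated Lipschitz boundary data. Its minimizers are non-negative, as one sees by replacing $u_i$ with $|u_i|$. The proof of Lemma 2 applies with $J(v)\ge J(u)$ in place of (3). So Parts 2–4 and local Lipschitz continuity hold for Problem B by the same arguments.

Lipschitz continuity up to the boundary, also stated for Problem B in [FST], requires more than Lipschitz data. In the unit disc, let the first datum equal $1+|\theta|$ near $\theta=0$. Let $g$ be the harmonic extension of the trace of $\hat u_1$. By (S1), $u_1\ge\hat u_1\ge g-M\tau$. Poisson's formula then gives $u_1(r,0)-1\ge c(1-r)|\log(1-r)|$ for $r$ close to $1$.
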